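\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\strat}{\mathsf{strat}}
\newcommand{\ito}{\mathsf{ito}}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\per}{\operatorname{Per}}

\begin{document}

\title[Integration of nonsmooth forms]{Integration of nonsmooth forms:\\ from dyadic to Delaunay partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
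\subjclass[2020]{Primary 53C65. Secondary 49Q15, 26A42, 65D30.}
\keywords{Young integral, Z\"ust integral, Stratonovich sums, Delaunay triangulation.}

\begin{abstract}
Let $f$, $g^1$, $g^2$ be H\"older functions on the plane whose exponents add up to $\sigma>2$. We prove that the Stratonovich sum over every Delaunay triangulation of a polygon $\Omega$ approximates $\int_\Omega f\,\dd g^1\wedge\dd g^2$ with error $O(h^{\sigma-2})$, where $h$ is the mesh. Nothing is assumed on the number or the shape of the triangles. The result comes from an error estimate for arbitrary simplicial chains of any dimension, which also covers critical exponents under a Dini condition, and integrands $F(x,g(x))$ with $F$ merely continuous in the second variable. We show that the estimate is attained, and that convergence may fail for It\^o sums, for triangulations which are not Delaunay, and for Delaunay triangulations in dimension three.
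\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the integral of a nonsmooth differential form from the values of its coefficients at finitely many points. The model case is the form $f\,\dd g^1\wedge \dd g^2$ on a polygon $\Omega\subset\R^2$, with $f\in C^\alpha$, $g^j\in C^{\beta_j}$ and
\[
\sigma:=\alpha+\beta_1+\beta_2>2.
\]
One triangulates $\Omega$ and adds up, over the positively oriented triangles $[pqr]$, either of the quantities
\begin{equation}\label{eq_germs2}
\begin{aligned}
\strat_{pqr}&:=\tfrac16\,(f(p)+f(q)+f(r))\det\big(g(q)-g(p),\,g(r)-g(p)\big),\\
\ito_{pqr}&:=\tfrac12\, f(p)\det\big(g(q)-g(p),\,g(r)-g(p)\big),
\end{aligned}
\end{equation}
where $g=(g^1,g^2)$. These are the \emph{Stratonovich} and \emph{It\^o germs} of Alberti, Stepanov and Trevisan~\cite{AST}. We ask for which triangulations the sums are close to the integral, and in particular whether the vertices may be prescribed freely, as they may on the line.

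\subsection{History}

\subsubsection{One-dimensional integrals}
By the theorem of Young~\cite{Young36} and Kondurar~\cite{Kondurar}, the Riemann--Stieltjes sums for $\int_a^b f\,\dd g$ converge when $f\in C^\alpha$, $g\in C^\beta$ and $\alpha+\beta>1$. The error is $O(h^{\alpha+\beta-1})$ for \emph{every} partition of mesh $h$, however unevenly its points are distributed, and It\^o and Stratonovich sums behave alike. Extensions beyond the scale of powers go back to~\cite{Young38}.

\subsubsection{Multidimensional integrals}
Z\"ust~\cite{Zust} defined $\int f\,\dd g^1\wedge\dots\wedge\dd g^d$ over boxes, and over normal currents, when the H\"older exponents add up to more than $d$. His approximating sums contain integrals of lower dimension; see also~\cite{ST}. The convergence of the purely discrete sums of~\eqref{eq_germs2} over dyadic partitions is~\cite[theorem~4.4]{AST}.\footnote{Statements of~\cite{AST} are numbered as in its arXiv version.} For more general partitions, \cite[theorem~5.1]{AST} bounds the error by a multiple of
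\begin{equation}\label{eq_old}
\sum_{T}\diam(T)^{\sigma}
\end{equation}
plus a boundary term. The same paper treats $f(x)=F(x,g(x))$, with $F$ of class $C^\alpha$ in the first variable and $C^{1,\gamma}$ in the second, under the additional restriction
\begin{equation}\label{eq_oldF}
(1+\gamma)\min(\beta_1,\beta_2)+\beta_1+\beta_2>2.
\end{equation}

Chandra and Singh~\cite{CS} later proved a simplicial sewing lemma and extended~\cite[theorem~4.4]{AST} to every dimension $d$. They work with \emph{regular} sequences of subdivisions, those for which $\sum_T\diam(T)^\gamma\to0$ for all $\gamma>d$. Bouafia~\cite{Bou1,Bou2} and Jaffard~\cite{Jaffard} enlarged the class of domains of integration, always under a strict inequality on the exponents. On the analytic side, endpoint estimates for Jacobians in fractional Sobolev spaces are due to Brezis and Nguyen~\cite{BN}. Integrands of the special forms $F(g(x))$ and $\psi(x)F(g(x))$ are accessible through the integrability of the degree~\cite{Zust2} and the weak chain rule of Gladbach and Olbermann~\cite{GO}.

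The quantity~\eqref{eq_old} charges a thin triangle as much as an equilateral one of the same diameter. It can be arbitrarily large for a small mesh, already for a rectangular grid whose two steps are very different. Some restriction on thin triangles is to be expected in view of the Schwarz lantern; for surface area the classical remedy is a bound on the largest angle, see~\cite{KT}. When the vertices are prescribed, however, such a bound need not be achievable.

\subsection{Our contribution}
We measure a simplex $S$ by the number $m(S)$, the least product of the edge lengths of a tree spanning its vertices. For a triangle this is the product of the two shortest sides. The results are as follows.
\begin{itemize}
\item[(A)] For Stratonovich sums over an \emph{arbitrary} triangulation, \eqref{eq_old} can be replaced by
\begin{equation}\label{eq_new}
\sum_T m(T)\diam(T)^{\sigma-2}.
\end{equation}
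Each term thus gains the full ratio of the shortest side to the longest one, although the functions are only H\"older. The estimate holds for all $d$-dimensional chains in $\R^n$, and for all moduli of continuity satisfying a Dini condition, which allows the exponents to add up to exactly $d$ (Theorem~\ref{th_main}).
\item[(B)] For every Delaunay triangulation of a polygon $\Omega$, with mesh $h\le1$,
\[
\abs{\sum_T\strat_T-\int_\Omega f\,\dd g^1\wedge\dd g^2}\le C\|f\|_{C^\alpha}\|g^1\|_{C^{\beta_1}}\|g^2\|_{C^{\beta_2}}\,h^{\sigma-2},
\]
where $C$ depends only on $\Omega$ and the exponents (Theorem~\ref{th_del}). In a convex polygon the sample points can therefore be arbitrary, provided they fill the polygon and its sides (Corollary~\ref{co_points}). This is the planar counterpart of Young's theorem for arbitrary partitions.
\item[(C)] The bound~\eqref{eq_new} is attained by arbitrarily thin triangles, and the rate in~(B) is optimal. The convergence in~(B) fails if one drops the Delaunay condition, if one uses It\^o sums, or if one passes to dimension three (Propositions~\ref{pr_sharp} and~\ref{pr_lantern}--\ref{pr_3d}). In particular, the two kinds of sums differ in the plane even within Young's range of exponents.
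\item[(D)] With a suitably averaged germ, (A) and (B) hold for integrands $F(x,g(x))$ with $F$ \emph{merely continuous} in the second variable, and without~\eqref{eq_oldF}. As a consequence, the current carried by the graph of $g$ extends continuously to H\"older maps exactly when $\beta_1+\beta_2>1$ (Proposition~\ref{pr_graph}).
\end{itemize}

Two ideas are borrowed. The first, from~\cite{AST}, is to correct the germ by an alternating function of the sides, which cancels in the interior of a partition. The second is to estimate a Jacobian by extending the functions to one more dimension and applying Stokes' theorem, as in~\cite{BN,GO}. The new ingredients are a homotopy between a function and its affine interpolant whose derivative along each edge is controlled by the length of that edge (Lemma~\ref{lm_homotopy}), and an inequality bounding $\sum_Tm(T)$ for Delaunay triangulations (Lemma~\ref{lm_mass}). No sewing lemma is used.

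\section{Notation and preliminaries}

\subsection*{Spaces}
Fix integers $1\le d\le n$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$; then $\omega(s)/s$ is nonincreasing. For $u\colon\R^n\to\R$ put
\[
[u]_\omega:=\sup_{x\ne x'}\frac{|u(x)-u(x')|}{\omega(|x-x'|)}.
\]
We fix moduli $\omega_0,\dots,\omega_d$, set
\[
\Lambda(h):=\int_0^h\frac{\omega_0(s)\omega_1(s)\cdots\omega_d(s)}{s^{d+1}}\,ds,\qquad
\Gamma(h):=\int_0^h\frac{\omega_1(s)\cdots\omega_d(s)}{s^{d}}\,ds,
\]
and assume, unless otherwise stated, the \emph{Dini condition}
\begin{equation}\label{eq_dini}
\Lambda(1)<\infty.
\end{equation}
Since $\Gamma(h)\le h\Lambda(h)/\omega_0(h)$, both functions are finite and tend to $0$ with $h$. The \emph{H\"older case} is $\omega_0(s)=s^\alpha$, $\omega_j(s)=s^{\beta_j}$, with exponents in $(0,1]$. Writing $\beta:=\beta_1+\dots+\beta_d$ and $\sigma:=\alpha+\beta$, condition~\eqref{eq_dini} then reads $\sigma>d$, and
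\begin{equation}\label{eq_holder}
\Lambda(h)=\frac{h^{\sigma-d}}{\sigma-d},\qquad \Gamma(h)=\frac{h^{\beta-d+1}}{\beta-d+1},\qquad \beta-d+1\ge\sigma-d.
\end{equation}

By \emph{data} we mean a pair $(F,g)$, where $F\colon\R^n\times\R^d\to\R$ is bounded and continuous, $g=(g^1,\dots,g^d)\colon\R^n\to\R^d$, and the seminorms
\[
[F]:=\sup_{y\in\R^d}[F(\cdot,y)]_{\omega_0},\qquad [g^1]_{\omega_1},\ \dots,\ [g^d]_{\omega_d}
\]
are finite. We abbreviate $[g]:=\prod_j[g^j]_{\omega_j}$ and $\dd g:=\dd g^1\wedge\dots\wedge\dd g^d$. A sequence of data \emph{converges} if it converges locally uniformly while $\|F\|_\infty$ and the above seminorms stay bounded. By mollification, all data are limits of smooth data for which none of these quantities is larger. In examples, functions are tacitly cut off away from the domain of integration.

\subsection*{Simplices, chains and germs}
A \emph{$k$-simplex} is a list $S=[p_0\dots p_k]$ of points of $\R^n$, not necessarily affinely independent; $|S|$ is its $k$-dimensional volume. A \emph{$k$-chain} is a finite real combination of $k$-simplices, with the convention that a permutation of the vertices multiplies a simplex by its sign. A simplex is \emph{not} identified with its subdivisions. The boundary is $\partial S:=\sum_i(-1)^i[p_0\dots\hat p_i\dots p_k]$. A \emph{$k$-germ} is a real function $S\mapsto B_S$ of $k$-simplices. If it is alternating in the vertices, it extends to a linear function $\ang{Z,B}$ of chains $Z$.

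We define
\[
m(S):=\min_{\tau}\prod_{\{a,b\}\in\tau}|p_a-p_b|,
\]
where $\tau$ runs over the trees with vertex set $\{0,\dots,k\}$ and the product is over the edges of $\tau$. Clearly $m(S)\le\diam(S)^k$. If $Z=\sum c_SS$, where the simplices have distinct vertices and no two differ by a permutation, and $\Phi\geq0$ is a function on $[0,\infty)$, we write
\[
\M_\Phi(Z):=\sum|c_S|\,m(S)\,\Phi(\diam S).
\]

Triangulations of a polyhedron $\Omega\subset\R^d$ are finite and face-to-face. The \emph{mesh} is the largest diameter of a simplex. A triangulation $\T$ is identified with the sum of its positively oriented $d$-simplices, so that $\partial\T$ consists of the $(d-1)$-faces lying in $\partial\Omega$.

Let $\Delta^k:=\{\lambda\in[0,1]^{k+1}:\lambda_0+\dots+\lambda_k=1\}$, with the orientation and the measure $d\lambda=d\lambda_1\cdots d\lambda_k$, of total mass $1/k!$. The \emph{Stratonovich germ} of the data $(F,g)$ is the alternating $d$-germ
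\begin{equation}\label{eq_strat}
\strat_S:=\det\big(g^j(p_i)-g^j(p_0)\big)_{i,j=1}^d\int_{\Delta^d}\sum_{i=0}^d\lambda_i\,F\Big(p_i,\sum_{l=0}^d\lambda_lg(p_l)\Big)\,d\lambda .
\end{equation}
If $F(x,y)=f(x)$, the integral equals $\sum_if(p_i)/(d+1)!$, so for $d=2$ this is the germ in~\eqref{eq_germs2}. In that case we also define $\ito_S$, by replacing the integral with $f(p_0)/d!$.

\section{Estimates on germs}

In this section all functions are smooth, and $C$ depends only on $n$ and $d$. Fix a smooth $\varphi\ge0$ supported in the unit ball of $\R^n$, with integral one, and let
\[
u_\rho(z):=\int_{\R^n} u(z-\rho w)\varphi(w)\,dw .
\]
This is a smooth function of $(z,\rho)\in\R^n\times\R$, and $u_0=u$. For $\rho>0$, the derivatives $\nabla u_\rho(z)$ and $\partial_\rho u_\rho(z)$ are the integrals of $(u(z-\rho w)-u(z))/\rho$ against $\nabla\varphi(w)$ and $-\operatorname{div}(w\varphi(w))$ respectively. Hence
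\begin{equation}\label{eq_moll}
|\nabla u_\rho|+|\partial_\rho u_\rho|\le C[u]_\omega\,\omega(\rho)/\rho .
\end{equation}

Given a $k$-simplex $S=[p_0\dots p_k]$, define for $(t,\lambda)\in[0,1]\times\Delta^k$
\begin{align*}
x&:=\sum_i\lambda_ip_i, & r&:=\sum_{i,j}\lambda_i\lambda_j|p_i-p_j|,\\
z_i&:=(1-t)p_i+tx, & \rho&:=t(1-t)r,
\end{align*}
and
\begin{equation}\label{eq_H}
H_Su(t,\lambda):=\sum_i\lambda_i\,u_\rho(z_i).
\end{equation}
The function $H_Su$ is smooth. It equals the affine interpolant $\sum_i\lambda_iu(p_i)$ at $t=0$ and $u(x)$ at $t=1$. The construction commutes with permutations of the vertices, and on $\{\lambda_i=0\}$ it reduces to the same construction for the face $[p_0\dots\hat p_i\dots p_k]$. Note that $r\le\diam S$, and that $\rho>0$ in the interior of $[0,1]\times\Delta^k$ if $\diam S>0$.

Let $v_{ab}:=\partial_{\lambda_b}-\partial_{\lambda_a}$ be the edge vectors of $\Delta^k$.

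\begin{lemma}\label{lm_homotopy}
Wherever $\rho>0$,
\[
|\partial_tH_Su|\le C[u]_\omega\frac{\omega(\rho)}{\rho}\,r,\qquad
|v_{ab}H_Su|\le C[u]_\omega\frac{\omega(\rho)}{\rho}\,|p_a-p_b| .
\]
\end{lemma}

\begin{proof}
Let $K$ be the right-hand side of~\eqref{eq_moll}. We have
\[
\partial_tH_Su=\sum_i\lambda_i\big(\nabla u_\rho(z_i)\cdot(x-p_i)+(1-2t)\,r\,\partial_\rho u_\rho(z_i)\big).
\]
Since $\sum_i\lambda_i|x-p_i|\le r$, this is at most $2Kr$ in absolute value. Next,
\[
v_{ab}H_Su=u_\rho(z_b)-u_\rho(z_a)+\sum_i\lambda_i\big(t\,\nabla u_\rho(z_i)\cdot(p_b-p_a)+t(1-t)(v_{ab}r)\,\partial_\rho u_\rho(z_i)\big).
\]
Here $|z_b-z_a|=(1-t)|p_b-p_a|$, and by the triangle inequality
\[
|v_{ab}r|=2\Big|\sum_j\lambda_j\big(|p_b-p_j|-|p_a-p_j|\big)\Big|\le2|p_b-p_a|.
\]
Thus $|v_{ab}H_Su|\le2K|p_b-p_a|$.
\end{proof}

The next lemma explains the role of spanning trees.

\begin{lemma}\label{lm_tree}
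Suppose $\diam S>0$. Let $\xi_0,\dots,\xi_k$ be continuous $1$-forms on $[0,1]\times\Delta^k$ which satisfy, in the interior and for all $a,b$,
\[
|\xi_j(\partial_t)|\le\psi_j(\rho)\,r,\qquad|\xi_j(v_{ab})|\le\psi_j(\rho)\,|p_a-p_b|,
\]
with $\psi_j\ge0$ nonincreasing. Then, with $\psi:=\psi_0\cdots\psi_k$,
\[
\int_{[0,1]\times\Delta^k}|\xi_0\wedge\dots\wedge\xi_k|\le4(k+1)\,m(S)\int_0^{\diam S}\psi(s)\,ds .
\]
\end{lemma}

\begin{proof}
Take a tree realizing $m(S)$, and let $w_1,\dots,w_k$ be the vectors $v_{ab}$ corresponding to its edges. Each $w_l$ is an integer combination of $v_{01},\dots,v_{0k}$. The converse also holds, as one sees by summing along the path from $0$ to $i$ in the tree. The change of basis has therefore determinant $\pm1$, and the density of $|\xi_0\wedge\dots\wedge\xi_k|$ with respect to $dt\,d\lambda$ is
\[
|(\xi_0\wedge\dots\wedge\xi_k)(\partial_t,w_1,\dots,w_k)|\le(k+1)!\,\psi(\rho)\,r\,m(S).
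\]
For fixed $\lambda$, the monotonicity of $\psi$ gives
\[
\int_0^1\psi(t(1-t)r)\,r\,dt\le2\int_0^{1/2}\psi(tr/2)\,r\,dt=4\int_0^{r/4}\psi(s)\,ds.
\]
It remains to use $r\le\diam S$ and to integrate in $\lambda$.
\end{proof}

\begin{lemma}\label{lm_corrector}
For smooth data $(F,g)$ there is an alternating $(d-1)$-germ $B$ such that, for all $d$-simplices $S$ and $(d-1)$-simplices $E$,
\begin{gather}
\abs{\int_SF(x,g(x))\,\dd g-\strat_S-\ang{\partial S,B}}\le C[F][g]\,m(S)\,\Lambda(\diam S),\label{eq_local}\\
|B_E|\le C\|F\|_\infty[g]\,m(E)\,\Gamma(\diam E).\label{eq_B}
\end{gather}
\end{lemma}

\begin{proof}
For a $k$-simplex $S$ put $G^j:=H_Sg^j$ and $A(t,\lambda,y):=H_S(F(\cdot,y))(t,\lambda)$. Consider the smooth $d$-form
\[
\Theta_S:=A(t,\lambda,G(t,\lambda))\,\dd G^1\wedge\dots\wedge\dd G^d
\]
on $[0,1]\times\Delta^k$, and define
\[
B_E:=\int_{[0,1]\times\Delta^{d-1}}\Theta_E .
\]
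This germ is alternating because~\eqref{eq_H} commutes with permutations. For simplices of zero diameter $G$ is constant and both estimates are trivial, so we disregard them. As $|A|\le\|F\|_\infty$, Lemmas~\ref{lm_homotopy} and~\ref{lm_tree}, applied to $\dd G^1,\dots,\dd G^d$ with $k=d-1$, give~\eqref{eq_B}.

Now let $k=d$. The integral of $\Theta_S$ over $\{t=1\}$ is $\int_SF(x,g(x))\,\dd g$, and its integral over $\{t=0\}$ is $\strat_S$. Its restriction to a lateral face is $\Theta_E$, where $E$ is the corresponding face of $S$. By Stokes' theorem,
\[
\int_SF(x,g(x))\,\dd g-\strat_S-\ang{\partial S,B}=\int_{[0,1]\times\Delta^d}\dd\Theta_S .
\]
The differential of $A(t,\lambda,G)$ is $\xi+\sum_j(\partial_{y_j}A)\,\dd G^j$, where $\xi$ is the differential of $H_S(F(\cdot,y))$ for frozen $y$, evaluated at $y=G(t,\lambda)$. The terms containing $\partial_{y_j}A$ disappear in the wedge product, and so
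\[
\dd\Theta_S=\xi\wedge\dd G^1\wedge\dots\wedge\dd G^d .
\]
Lemma~\ref{lm_homotopy} applies to $F(\cdot,y)$ uniformly in $y$. We may thus use Lemma~\ref{lm_tree} with $\psi_0(s)=C[F]\,\omega_0(s)/s$ and $\psi_j(s)=C[g^j]_{\omega_j}\omega_j(s)/s$, which gives~\eqref{eq_local}.
\end{proof}

\section{Riemann summation over general partitions}

We now pass to nonsmooth data and obtain the first main result.

\begin{theorem}\label{th_main}
Assume~\eqref{eq_dini}. For every $d$-chain $Z$ in $\R^n$, the integral $\int_ZF(x,g(x))\,\dd g$ has a unique extension from smooth data to all data which is continuous along convergent sequences. It satisfies
\begin{equation}\label{eq_main}
\abs{\ang{Z,\strat}-\int_ZF(x,g(x))\,\dd g}\le C[g]\Big([F]\,\M_\Lambda(Z)+\|F\|_\infty\M_\Gamma(\partial Z)\Big)
\end{equation}
with $C=C(n,d)$. Moreover, it is linear in $Z$ and depends only on the current defined by $Z$. In particular it is alternating, additive under subdivision, and zero on degenerate simplices.
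\end{theorem}

\begin{proof}
\emph{Step 1.} Let the data be smooth and $Z=\sum c_SS$. Multiply the expression inside the absolute value in~\eqref{eq_local} by $c_S$ and sum over $S$. The correctors add up to $\ang{\partial Z,B}$, which is estimated by~\eqref{eq_B}. This proves~\eqref{eq_main}.

\emph{Step 2.} Fix a $d$-simplex $S$. The hyperplanes $x_i\in\Z/k$ and $x_i-x_j\in\Z/k$ triangulate $\{0\le x_1\le\dots\le x_d\le1\}$ into $k^d$ simplices of diameter $\sqrt d/k$, with $(d+1)k^{d-1}$ faces on the boundary~\cite{Freudenthal}. Let $Z_k$ be the image of this triangulation under an affine parametrization of $S$ respecting the orientation. With $D:=\diam S$,
\[
\M_\Lambda(Z_k)\le CD^d\Lambda(CD/k),\qquad\M_\Gamma(\partial Z_k)\le CD^{d-1}\Gamma(CD/k).
\]
Smooth forms have the same integral over $Z_k$ and over $S$. Step~1 therefore provides numbers $\varepsilon_k\to0$, independent of the data, such that for smooth data
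\[
|\ang{Z_k,\strat}-\ang{Z_l,\strat}|\le[g]\,([F]+\|F\|_\infty)(\varepsilon_k+\varepsilon_l).
\]
The germ~\eqref{eq_strat} is continuous in the data, so by mollification this inequality holds for all data. We may then define
\[
\int_SF(x,g(x))\,\dd g:=\lim_k\ang{Z_k,\strat}.
\]
For smooth data this is the classical integral. The limit is uniform along any convergent sequence of data, hence it is continuous in the data.

\emph{Step 3.} The limit is alternating in $S$, since it is so for smooth data, and we extend it to chains by linearity. Uniqueness, the estimate~\eqref{eq_main} and the dependence on the current alone all follow from the smooth case by mollification.
\end{proof}

For a polyhedron $\Omega\subset\R^d$ we may now write $\int_\Omega$ for the integral over any of its triangulations. In the H\"older case with $F(x,y)=f(x)$ it is the integral of~\cite{Zust,AST}, since that one too is a continuous extension of the classical integral.

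\begin{corollary}\label{co_plane}
In the H\"older case with $d=n=2$ and $\sigma>2$, every triangulation $\T$ of a polygon $\Omega$ satisfies
\begin{multline*}
\abs{\ang{\T,\strat}-\int_\Omega F(x,g(x))\,\dd g}\\
\le C[g]\Big([F]\sum_{T\in\T}m(T)\diam(T)^{\sigma-2}+\|F\|_\infty\sum_{e\in\partial\T}|e|^{\beta_1+\beta_2}\Big),
\end{multline*}
where $C$ depends only on the exponents.
\end{corollary}

\begin{proof}
Insert~\eqref{eq_holder} in~\eqref{eq_main}.
\end{proof}

\begin{remark}
For a nondegenerate triangle, $m(T)=2|T|/\sin\theta_T$, where $\theta_T$ is the largest angle. Small angles are thus harmless, and the sums in Corollary~\ref{co_plane} converge as the mesh $h$ tends to $0$ whenever $h^{\sigma-2}/\min_T\sin\theta_T\to0$.

In any dimension, take a product of arbitrary partitions of the sides of a box $\Omega$, and divide each cell into the $d!$ simplices spanned by its increasing edge paths. Using these paths as trees, one gets $m(S)\le k!\,|S|$ for the simplices ($k=d$) and for the boundary faces ($k=d-1$). The error is then $O(\Lambda(h)+\Gamma(h))$, whatever the aspect ratios of the cells.
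\end{remark}

\begin{remark}\label{rm_ito}
If $F(x,y)=f(x)$ and $D=\diam S$, then
\[
|\ito_S-\strat_S|\le[F][g]\,\omega_0(D)\cdots\omega_d(D)\le[F][g]\,D^d\Lambda(D),
\]
because the integrand defining $\Lambda$ is nonincreasing. So~\eqref{eq_main} holds for It\^o sums once $m(S)$ is replaced by $\diam(S)^d$ in $\M_\Lambda$. In particular both kinds of sums converge over the partitions $Z_k$ under~\eqref{eq_dini} alone.
\end{remark}

\section{Delaunay partitions}

Let $\Omega\subset\R^2$ be a polygon, not necessarily convex or simply connected, with area $|\Omega|$ and perimeter $\per\Omega$. We call a triangulation of $\Omega$ \emph{Delaunay} if, for every interior edge, the two angles opposite to it add up to at most $\pi$. Any triangulation can be made Delaunay by flipping edges, without changing its vertices~\cite{Edels}. The angles of a Delaunay triangulation may be arbitrarily close to $0$ and to $\pi$. Nevertheless $m(T)$ is comparable to $|T|$ on average.

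\begin{lemma}\label{lm_mass}
For every Delaunay triangulation $\T$ of $\Omega$,
\[
\sum_{T\in\T}m(T)\le8|\Omega|+\sum_{e\in\partial\T}|e|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $T$ have sides $a\le b\le c$, opposite angles $\theta_a\le\theta_b\le\theta_c$, and circumradius $R$. Put
\[
Q(T):=a^2\cos\theta_a+b^2\cos\theta_b+c^2\cos\theta_c .
\]
We claim that
\begin{equation}\label{eq_triangle}
m(T)+Q(T)\le8|T|.
\end{equation}
The signed distance from the circumcenter to the side $a$ is $R\cos\theta_a$, and similarly for the other sides. Hence $a\cos\theta_a+b\cos\theta_b+c\cos\theta_c=2|T|/R$. Since $b\le2R$ and $\theta_a$ is acute,
\begin{align*}
Q(T)&=\frac{2b|T|}{R}-a(b-a)\cos\theta_a+c(c-b)\cos\theta_c\\
&\le4|T|+c(c-b)\cos\theta_c .
\end{align*}
Recall that $m(T)=ab$ and $ab\sin\theta_c=2|T|$.

If $\theta_c\ge\pi/2$, then $c^2=(b-a\cos\theta_c)^2+a^2\sin^2\theta_c$ gives $c-b\ge a|\cos\theta_c|$. Thus $c(c-b)\cos\theta_c\le-ab\cos^2\theta_c$, and
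\[
m(T)+Q(T)\le4|T|+ab\sin^2\theta_c\le6|T| .
\]
If $\theta_c<\pi/2$, then $c(c-b)\le c^2-b^2\le a^2\le ab$. As $\theta_c\ge\pi/3$, we get
\[
m(T)+Q(T)\le4|T|+\tfrac32ab\le(4+2\sqrt3)|T|.
\]
This proves~\eqref{eq_triangle}.

\emph{Step 2.} Group the terms of $\sum_TQ(T)$ by edges. An interior edge $e$ with opposite angles $\theta$, $\theta'$ contributes $|e|^2(\cos\theta+\cos\theta')$, which is nonnegative because $\theta+\theta'\le\pi$. A boundary edge contributes at least $-|e|^2$. Summing~\eqref{eq_triangle} over $\T$ completes the proof.
\end{proof}

\begin{remark}
The lemma was suggested by a known fact from conformal geometry, which the proof does not use: the ideal hyperbolic triangles spanned by Delaunay triangles in their circumdisks do not overlap; see~\cite{KP}.
\end{remark}

Our second main result follows at once.

\begin{theorem}\label{th_del}
Let $d=n=2$ and assume~\eqref{eq_dini}. For all data and every Delaunay triangulation $\T$ of $\Omega$ with mesh at most $h$,
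\begin{multline*}
\abs{\ang{\T,\strat}-\int_\Omega F(x,g(x))\,\dd g^1\wedge\dd g^2}\\
\le C[g]\Big([F]\,(|\Omega|+h\per\Omega)\,\Lambda(h)+\|F\|_\infty\,\Gamma(h)\per\Omega\Big),
\end{multline*}
with an absolute constant $C$. In the H\"older case the error is $O(h^{\alpha+\beta_1+\beta_2-2})$ as $h\to0$, uniformly in $\T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm_mass}, $\M_\Lambda(\T)\le(8|\Omega|+h\per\Omega)\Lambda(h)$. Also $\M_\Gamma(\partial\T)\le\Gamma(h)\per\Omega$. Apply~\eqref{eq_main} and~\eqref{eq_holder}.
\end{proof}

The hypothesis can be expressed through the sample points alone. Let $\Omega\subset\R^d$ be a convex polytope with nonempty interior, and $P\subset\Omega$ a finite set containing its vertices. We use the following classical facts~\cite{Edels}. There is a triangulation of $\Omega$ with vertex set $P$ in which no open circumball meets $P$; it is called a \emph{Delaunay triangulation of $P$}. Every such triangulation contains each nondegenerate $d$-simplex with vertices in $P$ whose closed circumball contains no other point of $P$. For $d=2$ it satisfies the angle condition above.

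We say that $P$ is \emph{$h$-dense} if, for every face $K$ of $\Omega$ (including the vertices and $\Omega$ itself), each point of $K$ is within distance $h$ of $P\cap K$.

\begin{lemma}\label{lm_mesh}
A Delaunay triangulation of an $h$-dense set has mesh at most $2h$.
\end{lemma}

\begin{proof}
Let $o$ be the circumcenter of one of its simplices, $o'$ the point of $\Omega$ nearest to $o$, and $K$ the face containing $o'$ in its relative interior. Then $o-o'$ is orthogonal to $K$. Take $p\in P\cap K$ with $|p-o'|\le h$. For any vertex $q$ of the simplex, the convexity of $\Omega$ and the emptiness of the circumball give
\[
|q-o'|^2+|o'-o|^2\le|q-o|^2\le|p-o|^2=|p-o'|^2+|o'-o|^2 .
\]
Hence $|q-o'|\le h$.
\end{proof}

\begin{corollary}\label{co_points}
Let $\Omega$ be a convex polygon and let $P_k\subset\Omega$ be any finite $h_k$-dense sets, with $h_k\to0$. Under~\eqref{eq_dini}, the Stratonovich sums over Delaunay triangulations of $P_k$ converge to $\int_\Omega F(x,g(x))\,\dd g^1\wedge\dd g^2$ for all data. In the H\"older case the error is $O(h_k^{\sigma-2})$.
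\end{corollary}

\begin{proof}
Combine Lemma~\ref{lm_mesh} and Theorem~\ref{th_del}.
\end{proof}

\section{Optimality of the results}

Here $F(x,y)=f(x)$. We begin in the plane, with a sheared version of the Schwarz lantern. Given $L,\varepsilon>0$ and $0<s\le1/3$, let $e:=(L,0)$ and $e':=(sL,\varepsilon L)$. Denote by $\mathcal L(L,s,\varepsilon)$ the tiling of $\R^2$ by the triangles $[p,p+e,p+e']$ and $[p+e,p+e+e',p+e']$, with $p\in\Z e+\Z e'$.

For any planar triangulation, collecting terms by vertices gives
\begin{equation}\label{eq_weights}
\ang{\T,\strat}=\frac13\sum_pf(p)\,w(p),
\end{equation}
where $w(p)$ is the sum of $\frac12\det(g(q)-g(p),g(r)-g(p))$ over the positively oriented triangles $[pqr]$ at $p$.

\begin{lemma}\label{lm_weight}
Let $p$ be a vertex of $\mathcal L(L,s,\varepsilon)$. Suppose that at $p$ and at its six neighbors $g=(c_1u,c_2u^5)$, where $u=x_1/L-c_0$, for constants $c_0\in\R$ and $c_1,c_2>0$. Then $w(p)\ge\frac49c_1c_2s$.
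\end{lemma}

\begin{proof}
Put $b:=1-s$. The increments $u_1,\dots,u_6$ of $u$ from $p$ to its neighbors, in counterclockwise order, are $1,s,-b,-1,-s,b$. With indices modulo $6$, let
\[
W_l:=\frac12\sum_{i=1}^6\big(u_iu_{i+1}^l-u_{i+1}u_i^l\big),\quad\text{so that}\quad
w(p)=c_1c_2\sum_{l=1}^5\binom5l u(p)^{5-l}\,W_l .
\]
Since $u_{i+3}=-u_i$, we have $W_l=0$ for even $l$, while for odd $l$
\[
W_l=(1+b)s^l-(1+s)b^l+b-s .
\]
Using $s+b=1$ one finds $W_1=W_3=0$ and $W_5=(b-s)\,sb\,(2+sb)\ge4s/9$.
\end{proof}

\begin{proposition}\label{pr_sharp}
Consider the H\"older case with $\sigma>2$. Let $T$ be the triangle with vertices $(0,0)$, $(1,0)$, $(s,\varepsilon)$, where $0<s\le1/3$ and $\varepsilon>0$. Let $\T_k$ be its partition into $k^2$ congruent triangles of $\mathcal L(1/k,s,\varepsilon)$. For all large $k$ there are $f,g^1,g^2$, of norm at most $1$ in $C^\alpha$, $C^{\beta_1}$, $C^{\beta_2}$ respectively, such that
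\[
\ang{\T_k,\strat}-\int_Tf\,\dd g^1\wedge\dd g^2\ge c\,s\,k^{2-\sigma},
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Fix smooth $6$-periodic functions $\gamma_0,\gamma_1,\gamma_2$ such that $\gamma_1(u)=u$ and $\gamma_2(u)=u^5$ for $|u|\le2$, while $\gamma_0\ge0$ equals $1$ for $|u|\le1/2$ and $0$ for $1\le|u|\le3$. Let $\chi\colon\R^2\to[0,1]$ be smooth, zero on $\partial T$, and equal to $1$ where all barycentric coordinates of $T$ are at least $1/4$. Set
\[
f(x):=k^{-\alpha}\chi(x)\gamma_0(kx_1),\qquad g^j(x):=k^{-\beta_j}\gamma_j(kx_1).
\]
For $k\ge\|\nabla\chi\|_\infty$ the three H\"older norms are bounded by an absolute constant. The integral is zero because $g$ depends only on $x_1$.

A vertex $p$ with $f(p)\ne0$ is interior, and Lemma~\ref{lm_weight} gives $w(p)\ge\frac49sk^{-\beta_1-\beta_2}$. At the vertices $ie+je'$ with $k/4\le i,j\le3k/8$ we have $\chi=1$ and $kx_1=i+js$. For fixed $j$, at least one of any six consecutive values of $i$ has $\gamma_0(i+js)=1$. Thus $f=k^{-\alpha}$ at no fewer than $ck^2$ vertices. Since $f\ge0$, the claim follows from~\eqref{eq_weights} after normalizing the functions.
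\end{proof}

\begin{remark}
If $\varepsilon\le s$, then $\diam T=1$ and $2s/3\le m(T)\le\sqrt2s$, and the sum~\eqref{eq_new} for $\T_k$ equals $m(T)k^{2-\sigma}$. So~\eqref{eq_new} is attained up to an absolute factor, however small $s$ and $\varepsilon/s$ are; the boundary term in Corollary~\ref{co_plane} is only $O(k^{1-\sigma})$ in this example. If $(s,\varepsilon)=(1/3,1)$, the triangles are acute, so $\T_k$ is Delaunay and the rate in Theorem~\ref{th_del} is optimal. For $k=2^n$ the partitions are dyadic. It follows that the rate $2^{n(1-\beta_1-\beta_2)}$, printed in the arXiv version of~\cite[theorem~4.4]{AST}, must be replaced by $2^{n(2-\sigma)}$ when $\alpha<1$.
\end{remark}

The next three statements show that Theorem~\ref{th_del} needs the Delaunay condition, the Stratonovich germ, and the restriction on the dimension.

\begin{proposition}\label{pr_lantern}
There are smooth $f,g^1,g^2$ and triangulations of $[0,1]^2$ with mesh tending to $0$ whose Stratonovich sums tend to $+\infty$.
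\end{proposition}

\begin{proof}
Take $g(x):=(x_1,x_1^5)$ and a smooth $f\ge0$, compactly supported in $(0,1)^2$ and equal to $1$ on $[1/4,3/4]^2$. Intersect the tiling $\mathcal L(L,1/3,L^5)$ with the unit square, and divide the truncated tiles by diagonals. For small $L$ the mesh is at most $L$, and $f$ vanishes on the truncated tiles. Lemma~\ref{lm_weight} gives $w(p)\ge cL^6$ wherever $f(p)\ne0$, and $f=1$ at no fewer than $cL^{-7}$ vertices. By~\eqref{eq_weights} the sum is at least a positive multiple of $1/L$.
\end{proof}

\begin{proposition}\label{pr_ito}
There are smooth $f,g^1$, a function $g^2\in\bigcap_{\beta<1}C^\beta$, and Delaunay triangulations of $[0,1]^2$ with mesh tending to $0$, whose It\^o sums tend to $+\infty$ for a suitable choice of the first vertex in each triangle.
\end{proposition}

\begin{proof}
Let $v\in\bigcap_{\beta<1}C^\beta$ have unbounded variation on $[0,1]$, for instance the Weierstrass function $\sum_{i\ge0}2^{-i}\cos(2^it)$. Put $f=g^1:=x_1$ and $g^2:=v(x_2)$. Choose a partition $(t_j)$ of $[0,1]$ with steps at most $1/k$ whose increments $\delta_j:=v(t_{j+1})-v(t_j)$ satisfy $\sum_j|\delta_j|\ge k^2$. Cut each rectangle $[i/k,(i+1)/k]\times[t_j,t_{j+1}]$ by a diagonal. All triangles are right, so the triangulation is Delaunay.

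For both triangles of such a rectangle the determinant in~\eqref{eq_germs2} is $\delta_j/k$, and their two mean values of $f$ add up to $(2i+1)/k$. Take both first vertices on the right side of the rectangle if $\delta_j>0$, and on the left side otherwise. The It\^o contribution of the rectangle then exceeds the Stratonovich one by $|\delta_j|/(2k^2)$. The total excess is at least $k/2$, while the Stratonovich sums converge by Theorem~\ref{th_del}.
\end{proof}

\begin{proposition}\label{pr_3d}
Let $d=n=3$, $f(x):=x_1$ and $g(x):=(x_1^2,x_1^3,x_1^4)$, so that $f\,\dd g=0$. For every $h>0$, the Stratonovich sums over Delaunay triangulations of finite $h$-dense subsets of $[0,1]^3$ form an unbounded set.
\end{proposition}

The proof is given in Appendix~\ref{sec_3d}. Finally, we comment on the Dini condition.

\begin{remark}
Let $n=d$. Suppose that, for some $0<a\le b<1$, each $\omega_j(s)/s^a$ is nondecreasing and each $\omega_j(s)/s^b$ is nonincreasing near $0$. Then~\eqref{eq_dini} is also necessary for a continuous extension of the integral to exist. Following the lacunary example of~\cite{Zust}, put
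\[
f:=\sum_{i=k}^l\omega_0(2^{-i})\prod_{j=1}^d\cos(2^ix_j),\qquad g^j:=\sum_{i=k}^l\omega_j(2^{-i})\sin(2^ix_j).
\]
The assumption gives $\sum_{i\ge0}\omega_j(2^{-i})\min(1,2^is)\le C\omega_j(s)$, so these data converge to $0$ as $k\to\infty$, for any choice of $l\ge k$. By orthogonality,
\[
\int_{[0,2\pi]^d}f\,\dd g=\pi^d\sum_{i=k}^l2^{di}\,\omega_0(2^{-i})\cdots\omega_d(2^{-i}).
\]
If~\eqref{eq_dini} fails, this can be made arbitrarily large by the choice of $l$. For example, if $\omega_j(s)=s^{\beta_j}|\log s|^{-\kappa_j}$ near $0$, with $0<\beta_j<1$ and $\beta_0+\dots+\beta_d=d$, the extension exists exactly when $\kappa_0+\dots+\kappa_d>1$.
\end{remark}

\section{Integration over graphs of H\"older maps}

Theorem~\ref{th_main} asks for no regularity of $F$ in $y$ beyond continuity. It therefore extends the integral of~\cite[theorem~7.1]{AST} past the restriction~\eqref{eq_oldF}: where both are defined, they agree by continuity in $g$. The sums are different, however. The germ~\eqref{eq_strat} averages $F$ over the simplex spanned by the points $g(p_i)$, whereas the germ of~\cite{AST} evaluates $F$ only at its vertices.

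Let $S$ be a nondegenerate $d$-simplex in $\R^d$. For smooth $g\colon\R^d\to\R^d$, let $T_g$ be the $d$-current in $\R^d\times\R^d$ given by integration over the graph of $g$ above $S$. For $d=2$, \cite[proposition~7.7]{AST} extends $g\mapsto T_g$ to $C^{\beta_1}\times C^{\beta_2}$ when $3\beta_1+\beta_2>2$ and $\beta_1+3\beta_2>2$. The exact range is the following.

\begin{proposition}\label{pr_graph}
Let $d\ge2$ and $\beta_j\in(0,1]$. The map $g\mapsto T_g$ has an extension to $C^{\beta_1}\times\dots\times C^{\beta_d}$ which takes locally uniformly convergent sequences with bounded H\"older seminorms to weakly convergent sequences of currents, if and only if $\beta_1+\dots+\beta_d>d-1$.
\end{proposition}

\begin{proof}
Assume $\sum_j(1-\beta_j)<1$, and consider a test form $F(x,y)\,\dd x^I\wedge\dd y^J$ with $|I|+|J|=d$. For smooth $g$ its integral over the graph is $\int_S\tilde F(x,\tilde g(x))\,\dd\tilde g$. Here $\tilde g$ has components $x_i$, $i\in I$, and $g^j$, $j\in J$, and $\tilde F$ is obtained from $F$ by substituting $g^j(x)$ for $y_j$ whenever $j\notin J$. The function $\tilde F$ is H\"older in $x$, uniformly in the other variables, with exponent $\alpha:=\min_{j\notin J}\beta_j$, or $\alpha:=1$ if $|J|=d$. In both cases
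\[
\alpha+|I|+\sum_{j\in J}\beta_j=d+1-(1-\alpha)-\sum_{j\in J}(1-\beta_j)>d .
\]
Theorem~\ref{th_main} thus defines $T_g$ on this form, continuously in $g$. By~\eqref{eq_main} with $Z=S$, the result is bounded by a multiple of $\|F\|_{C^1}$, so $T_g$ is a current.

For the converse we use the usual oscillating maps (cf.~\cite{BN}),
\[
g_k^j:=k^{-\beta_j}\sin(kx_j)\quad(j<d),\qquad g_k^d:=k^{-\beta_d}x_d\prod_{j<d}\cos(kx_j).
\]
They tend to $0$ with bounded seminorms. Their Jacobian is $k^{d-1-\beta}\prod_{j<d}\cos^2(kx_j)$, whose integral over $S$ does not tend to $0$ if $\beta=\sum_j\beta_j\le d-1$.
\end{proof}

\appendix

\section{Delaunay partitions in dimension three}\label{sec_3d}

We prove Proposition~\ref{pr_3d} by inserting a very flat helix in a cubic grid. Points on a helix are a known source of complicated Delaunay triangulations~\cite{Erickson}. The feature needed here is that the flat tetrahedra they produce contribute to the sum with a common sign.

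\begin{proof}[Proof of Proposition~\ref{pr_3d}]
\emph{Step 1.} In auxiliary Cartesian coordinates, let for $i\in\Z$ and $\eta>0$
\[
q_i:=\big(\cos(2\pi i/5),\sin(2\pi i/5),0\big),\qquad p_i:=q_i+(0,0,\eta i).
\]
Put $\kappa:=2\cos(2\pi/5)\in(0,1)$, and let
\[
(c_0,\dots,c_4):=(1,\,-2-\kappa,\,2+2\kappa,\,-2-\kappa,\,1)
\]
be the coefficients of $(X-1)^2(X^2-\kappa X+1)$. Then $\sum_jc_j=0$ and $\sum_jc_jp_{i+j}=0$ for all $i$. An affine function vanishing at four consecutive points $p_i$ thus vanishes at all of them, and is zero. So $(c_j)$ is, up to a factor, the only affine dependence among five consecutive points. Its entries are nonzero and alternate in sign. By Cramer's rule, any four of five consecutive points, listed in increasing order, span a nondegenerate tetrahedron, and all these tetrahedra have the same orientation. This applies in particular to
\[
U_i:=[p_i\,p_{i+1}\,p_{i+2}\,p_{i+3}],\qquad V_i:=[p_i\,p_{i+1}\,p_{i+3}\,p_{i+4}].
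\]

\emph{Step 2.} For a sphere of radius $R$ and center $o=o'+(0,0,\eta\tau)$, with $o'$ horizontal, set
\[
u(l):=|p_l-o|^2-R^2=\eta^2(l-\tau)^2+1+|o'|^2-R^2-2o'\cdot q_l .
\]
Then
\begin{gather}
u(l+5)-u(l)=5\eta^2(2l+5-2\tau),\label{eq_u1}\\
\sum_{j=0}^4c_ju(l+j)=2(2-\kappa)\eta^2>0.\label{eq_u2}
\end{gather}
Suppose that $u\ge0$ on $\{0,\dots,N\}$, and that $u$ vanishes at four of these indices which are distinct modulo $5$. Let $i$ be the least of them and $i'$ the largest. If $i'-i>5$, then $u(i+5)\ge0$ and $u(i'-5)\ge0$, so~\eqref{eq_u1} gives $i'-5/2\le\tau\le i+5/2$, a contradiction. Hence $i'-i$ is $3$ or $4$. In the second case~\eqref{eq_u2} forces the missing index to be $i+2$. The four points are therefore the vertices of $U_i$ or of $V_i$.

Conversely, take the circumsphere of $U_i$. The map $p_l\mapsto p_{2i+3-l}$ is induced by a half-turn about a horizontal axis at height $\eta(i+3/2)$. It permutes the vertices of $U_i$, so it fixes the center, and $\tau=i+3/2$. By~\eqref{eq_u2}, $u(i+4)>0$. Then $u(l)>0$ for all $l\ge i+4$ by~\eqref{eq_u1}, and for all $l<i$ by symmetry. For $V_i$ the same argument gives $\tau=i+2$, $u(i+2)>0$, and $u(l)>0$ for $l\notin\{i,\dots,i+4\}$. So the closed circumballs of $U_i$ and $V_i$ contain no other point of the helix.

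For these spheres the affine function $q\mapsto1+|o'|^2-R^2-2o'\cdot q$ is $O(\eta^2)$ at four vertices of the pentagon $q_0,\dots,q_4$. Hence $o\to0$ and $R\to1$ as $\eta\to0$, for fixed $i$.

\emph{Step 3.} Let $P_0:=[0,1]^3\cap k^{-1}\Z^3$, with $k$ so large that $P_0$ is $h$-dense. By a similarity, place the above configuration so that the image of the closed unit ball lies in the interior of a cell of the grid; we keep the same notation. After a small rigid motion we may also assume that
\begin{itemize}
\item[(i)] the coordinate $x_1$ takes distinct values at $q_0,\dots,q_4$;
\item[(ii)] for $j=1,2,3$, any $j$ affinely independent points of $P_0$, together with any $4-j$ of the points $q_0,\dots,q_4$, are affinely independent.
\end{itemize}
Indeed, no three vertices of the pentagon are collinear, so each of these finitely many conditions fails only on a proper analytic subset of the group of orientation-preserving rigid motions.

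Fix a positive integer $M$ and let $N:=5M+3$. For small $\eta$ the set $P_0\cup\{p_0,\dots,p_N\}$ is an $h$-dense subset of the cube. Let $\T_\eta$ be a Delaunay triangulation of it. Along some sequence $\eta\to0$, the list of the oriented tetrahedra of $\T_\eta$, described by the labels of their vertices, is constant. Since $\strat$ is continuous in the vertices, we can compute the limit of $\ang{\T_\eta,\strat}$ term by term. There are three kinds of terms.

If two vertices of a tetrahedron have the same limit, its contribution tends to zero.

Suppose that the four limits are distinct and at least one belongs to $P_0$. The vertices lying in $P_0$ are affinely independent, so by~(ii) the limit tetrahedron is nondegenerate. Its vertices lie in the fixed finite set $P_0\cup\{q_0,\dots,q_4\}$, so its volume is at least some $v>0$ independent of $M$. There are thus at most $1/v$ such tetrahedra, and their total contribution in the limit is bounded independently of $M$.

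By Step~2, the remaining tetrahedra are exactly $U_0,\dots,U_{5M}$ and $V_0,\dots,V_{5M-1}$, and by Step~1 they enter $\T_\eta$ with a common sign. Let $Q:=[q_0\dots q_4]$. Cyclic permutations of five elements are even, so $Q=[q_i\dots q_{i+4}]$ for every $i$. The limits of $U_i$ and $V_i$ are the faces of $Q$ opposite to $q_{i+4}$ and $q_{i+2}$, each with the sign it has in $\partial Q$. Summing over five consecutive values of $i$ gives $2\,\partial Q$. Altogether,
\[
\lim_{\eta\to0}\ang{\T_\eta,\strat}=\pm2M\ang{\partial Q,\strat}+O(1)
\]
along the chosen sequence, with $O(1)$ bounded independently of $M$.

Finally, Stokes' theorem on $\Delta^4$, applied to the affine interpolants of $f$ and $g$, expresses $\ang{\partial Q,\strat}$ as a Vandermonde determinant:
\[
\ang{\partial Q,\strat}=\frac1{4!}\det\big(x_1(q_i)^j-x_1(q_0)^j\big)_{i,j=1}^4=\frac1{24}\prod_{0\le i<j\le4}\big(x_1(q_j)-x_1(q_i)\big).
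\]
This is nonzero by~(i), and $M$ is arbitrary.
\end{proof}

\end{document}
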